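\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand*{\id}{{\mathrm{id}}}
\newcommand*{\un}{{\mathbf 1}}
\newcommand*{\wh}[1]{\widehat{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Cumulants and a derivation]{Monotone, free, and boolean cumulants:\\[0.1cm] a proof with one derivation.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Ebrahimi-Fard and Patras relates monotone, free, and boolean cumulants through the pre-Lie Magnus expansion. It is proved here from the definitions, by means of a single derivation $\partial$ of an algebra of non-commutative power series with one supplementary letter. The boolean relation says that $e^{\partial}$ fixes a word of length two, and the free relation says that $e^{-\partial}$ is the inverse of $e^{\partial}$. Neither the shuffle relations nor the Magnus formula for shuffle algebras are needed.
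\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

A non-commutative probability space $(A,\phi)$ carries three families of cumulants, attached to free, boolean and monotone independence \cite{NS,SW,HS}. Ebrahimi-Fard and Patras \cite{EFP15,EFP18} regard them as infinitesimal characters $\kappa$, $\beta$, $\rho$ on the double tensor algebra $H$ over $A$, and the moments as a character $\Phi$. The main theorem of \cite{EFP18} amounts to the identities
$$
	\Phi=\exp^\prec(\kappa)=\exp^\succ(\beta)=\exp^*(\rho),
	\qquad \kappa=W(\rho),\qquad \beta=-W(-\rho),
$$
where $W$ is the inverse of the pre-Lie Magnus expansion $\Omega'$.

The proof in \cite{EFP18} rests on two earlier results. The first is that $H$ is an unshuffle bialgebra \cite{EFP15}, so that its dual satisfies the three shuffle, or dendriform, relations. The second is the Magnus formula of Ebrahimi-Fard and Manchon \cite{EFM}, which is derived from these relations through an integral representation of $W$, a beta integral and an inductive identity for shuffle powers. Later works such as \cite{CEFPP,CP,GL} take the theorem as an input. A second route starts from Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV}. They write $\beta$ as a sum over irreducible monotone partitions, using M\"obius inversion and tree factorials, and they deduce a similar sum for $\kappa$ from the flow of a differential equation. These sums can then be matched with the expansion of $W$ computed in \cite{CEFPP}.

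The proof given here is shorter than either. View $\kappa,\beta,\rho,\Phi$ as series in non-commuting letters $x$, add one letter $z$, and define a derivation by
$$
	\partial x=x\rho,\qquad \partial z=-\rho z.
$$
Iterating $\partial$ on $x$ produces $\exp^*(\rho)$, and iterating it on $z$ produces $W(\pm\rho)$. The equality $e^\partial(xz)=xz$ is then the boolean moment-cumulant relation, and $e^\partial e^{-\partial}z=z$ is the free one. This argument (Proposition \ref{prop:key}) replaces both the unshuffle bialgebra theorem and the Magnus formula, and the rest of the proof is a translation of definitions into series. We use no coassociativity, shuffle relation, pre-Lie identity, antipode, integral or M\"obius inversion. The result is the full statement of \cite{EFP18}, on all of $H$ (Theorem \ref{thm:main}). The formula of \cite{EFM} for arbitrary shuffle algebras is a more general statement, which we neither use nor reprove.

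Several ingredients are known. The series form of the moment-cumulant relations and the flow $x\mapsto e^{t\partial}x$ appear in \cite[Section 4]{AHLV}, which is the closest earlier argument. Half-shuffles were translated into operations on series by Ebrahimi-Fard, Patras, Tapia and Zambotti \cite{EFPTZ}, and the pre-Lie product was described on words in \cite{CEFPP}. Writing $1+W$ as an exponential acting on a fictitious unit is a standard device for the formal flows of Agrachev and Gamkrelidze \cite{AG,Manchon}. In one variable, our automorphism is Muraki's flow of reciprocal Cauchy transforms \cite{Muraki}. What we add is the letter $z$. It plays the part of the fictitious unit inside an associative algebra, where Leibniz's rule does the work. We have not seen it used for this purpose before.

\medskip

Section \ref{sec:cumulants} contains the definitions and their translation into series. The derivation $\partial$ is the subject of Section \ref{sec:derivation}. In Section \ref{sec:relations} we conclude the proof and read off the formulas in terms of irreducible non-crossing partitions.


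\section{Cumulants as characters and as series}
\label{sec:cumulants}

Throughout, $k$ is a field of characteristic zero, $A$ is a unital $k$-algebra, and $\phi:A\to k$ is linear with $\phi(1_A)=1$. Tensors $a_1\otimes\cdots\otimes a_n$ are written as words $w=a_1\cdots a_n$, and $\un$ is the empty word. The double tensor algebra $H=\overline T(T(A))$ is spanned by the monomials $w_1|\cdots|w_m$, where $m\geq0$ and the $w_i$ are nonempty words. Its product is denoted by the bar, its unit is $\un$, and it is graded by the total number of letters. We write $H^+$ for the part of positive degree and $\epsilon:H\to k$ for the projection on degree zero.

For $S\subseteq[n]$, let $w_S$ be the subword of $w$ in the positions $S$. Put $w^S:=w_{J_1}|\cdots|w_{J_l}$, where $J_1,\dots,J_l$ are the maximal intervals of $[n]-S$, from left to right. Following \cite{EFP15}, set for a nonempty word
$$
	\Delta^+_\prec(w):=\sum_{1\in S}w_S\otimes w^S,\qquad
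	\Delta^+_\succ(w):=\sum_{1\notin S}w_S\otimes w^S,\qquad
	\Delta:=\Delta^+_\prec+\Delta^+_\succ .
$$
The map $\Delta$ is extended to an algebra morphism $H\to H\otimes H$. Its two halves are extended to $H^+$ by $\Delta^+_\prec(w|h):=\Delta^+_\prec(w)\Delta(h)$ and $\Delta^+_\succ(w|h):=\Delta^+_\succ(w)\Delta(h)$. For linear forms $f,g$ on $H$, put $f*g:=(f\otimes g)\Delta$. If one of them vanishes on $\un$, put
$$
	f\prec g:=(f\otimes g)\Delta^+_\prec,\qquad f\succ g:=(f\otimes g)\Delta^+_\succ
$$
on $H^+$, with value $0$ on $\un$. If both vanish on $\un$, their pre-Lie product is
$$
	f\rhd g:=f\succ g-g\prec f.
$$

A \emph{character} is a unital algebra morphism $H\to k$. An \emph{infinitesimal character} is a linear form vanishing on $\un$ and on $H^+|H^+$, and $g(A)$ denotes the space of these forms. Both kinds of forms are determined by their values on nonempty words. The moment character $\Phi$ sends $a_1\cdots a_n$ to the value of $\phi$ on the product of the $a_i$ in $A$. This is the only place where that product enters: everything below holds for an arbitrary character $\Phi$.

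For $\alpha\in g(A)$, let $\exp^*(\alpha):=\sum_{s\geq0}\alpha^{*s}/s!$, where $\alpha^{*0}:=\epsilon$ and $\alpha^{*s}:=\alpha^{*(s-1)}*\alpha$. The half-shuffle exponentials $\exp^\prec(\alpha)$ and $\exp^\succ(\alpha)$ are the respective solutions of
\begin{equation}
\label{fixed}
	Y=\epsilon+\alpha\prec Y,\qquad Z=\epsilon+Z\succ\alpha .
\end{equation}
These exist and are unique by induction on the degree.


\subsection{Half-shuffles and series}
\label{ssec:series}

Fix a basis $X$ of $A$. Let $k\langle\langle X\rangle\rangle$ be the algebra of all formal sums $F=\sum_wF_w\,w$ over words in $X$, with the concatenation product. To a linear form $f$ on $H$ we attach the series $\wh f:=\sum_wf(w)\,w$. We write $F(XM)$ for the result of substituting $xM$ for each letter $x$ in $F$.

For $\alpha\in g(A)$, let $\partial_\alpha$ be the derivation given by $\partial_\alpha x=x\wh\alpha$ for $x\in X$, applied to series term by term. It inserts $\wh\alpha$ after one letter in all possible ways, so that
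\begin{equation}
\label{insert}
	(\partial_\alpha F)_w=\sum_{w=puq,\ p\neq\un}F_{pq}\,\alpha(u).
\end{equation}
The sum is finite even when $X$ is infinite. Since $\partial_\alpha$ raises the length of words, $e^{\partial_\alpha}$ is well defined. By Leibniz's rule it is an algebra automorphism, with inverse $e^{-\partial_\alpha}$. As it acts term by term, it is the substitution of $e^{\partial_\alpha}x$ for each letter $x$.

\begin{lem}\label{lem:dictionary}
Let $\alpha,\gamma\in g(A)$, and let $\Psi$ be a character.
\begin{enumerate}
\item[(i)] We have $\Psi=\exp^\prec(\alpha)$ if and only if $\wh\Psi=1+\wh\alpha(X\wh\Psi)$, and $\Psi=\exp^\succ(\alpha)$ if and only if $\wh\Psi=1+\wh\alpha\,\wh\Psi$. Either equation determines $\alpha$ from $\Psi$.
\item[(ii)] The form $\gamma\rhd\alpha$ lies in $g(A)$, and its series is $\wh\alpha\,\wh\gamma-\partial_\gamma\wh\alpha$.
\item[(iii)] The form $\exp^*(\alpha)$ is a character, and $e^{\partial_\alpha}x=x\,\wh{\exp^*(\alpha)}$ for $x\in X$.
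\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a linear form, $w$ a nonempty word and $h$ a monomial. Then
\begin{equation}
\label{halves}
\begin{aligned}
	(\alpha\prec f)(w|h)&=\sum_{1\in S}\alpha(w_S)\,f(w^S|h),\\
	(f\succ\alpha)(w|h)&=\sum_{w=uv}\alpha(u)\,f(v|h).
\end{aligned}
\end{equation}
Indeed, in both cases the argument of $\alpha$ contains the first letter of $w$. Since $\alpha$ vanishes on products, this argument takes no letter from $h$, and in the second case it is a prefix of $w$.

(i) For $f=\Psi$, the factor $\Psi(h)$ comes out of both sums. It is therefore enough to test \eqref{fixed} on words. For $h=\un$, the two sums are the coefficients of $w$ in $\wh\alpha(X\wh\Psi)$ and in $\wh\alpha\,\wh\Psi$. Each is $\alpha(w)$ plus terms involving $\alpha$ on shorter words, which gives the last assertion.

(ii) Take $f=\gamma$. If $h\neq\un$, both sums reduce to $\alpha(w)\gamma(h)$, so $\gamma\rhd\alpha$ vanishes on products. If $h=\un$, the second sum is $(\wh\alpha\,\wh\gamma)_w$. In the first, the complement of $S$ has to be a single interval, so that sum is $(\partial_\gamma\wh\alpha)_w$ by \eqref{insert}.

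(iii) Put $D:=(\id\otimes\alpha)\Delta$. It lowers the degree. It is a derivation of $H$, because $\Delta$ is multiplicative, $(\id\otimes\epsilon)\Delta=\id$, and $\alpha(h|h')=\alpha(h)\epsilon(h')+\epsilon(h)\alpha(h')$. As $f*\alpha=f\circ D$, the form $\exp^*(\alpha)=\epsilon\circ e^D$ is a character. On a word,
\begin{equation}
\label{conv}
	(f*\alpha)(w)=\sum_{w=puq}f(pq)\,\alpha(u).
\end{equation}
Comparing with \eqref{insert} gives $\partial_\alpha(x\wh f\,)=x\,\wh{f*\alpha}$. Hence $\partial_\alpha^{\,s}x=x\,\wh{\alpha^{*s}}$ for all $s\geq 0$.
\end{proof}


\subsection{The moment-cumulant relations}
\label{ssec:moments}

Let $\mathcal{NC}_n$ and $\mathcal I_n$ be the sets of non-crossing and of interval partitions of $[n]$. A monotone partition is a non-crossing partition with a total order on its blocks, in which a block nested inside another one comes after it. Let $\mathcal M_n^s$ be the set of monotone partitions of $[n]$ with $s$ blocks. For a partition $\pi$, put $\alpha_\pi(w):=\prod_{V\in\pi}\alpha(w_V)$.

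\begin{defn}\label{def:cumulants}
The free, boolean and monotone cumulants of $\Phi$ are the elements $\kappa,\beta,\rho$ of $g(A)$ determined, by induction on the length $n\geq1$ of $w$, by
$$
	\Phi(w)=\sum_{\pi\in\mathcal{NC}_n}\kappa_\pi(w)
	=\sum_{\pi\in\mathcal I_n}\beta_\pi(w)
	=\sum_{s=1}^n\frac1{s!}\sum_{\pi\in\mathcal M_n^s}\rho_\pi(w).
$$
\end{defn}

These are the usual definitions, see \cite{AHLV}. The next statement is from \cite{EFP15,EFP18}, and we include its short proof.

\begin{prop}\label{prop:moments}
We have $\Phi=\exp^\prec(\kappa)=\exp^\succ(\beta)=\exp^*(\rho)$.
\end{prop}

\begin{proof}
A non-crossing partition consists of the block $S$ containing $1$ and of an arbitrary non-crossing partition of each maximal interval of $[n]-S$. An interval partition consists of its first block and of an arbitrary interval partition of the rest. Thus $\wh\Phi=1+\wh\kappa(X\wh\Phi)=1+\wh\beta\,\wh\Phi$, and Lemma \ref{lem:dictionary}(i) applies.

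The last block of a monotone partition has no block nested inside it, so it is an interval. Conversely, any nonempty interval can be appended as last block to any monotone partition of its complement. By \eqref{conv} and induction on $s$, we get $\rho^{*s}(w)=\sum_{\pi\in\mathcal M_n^s}\rho_\pi(w)$. So the characters $\exp^*(\rho)$ and $\Phi$ agree on words.
\end{proof}


\section{The pre-Lie exponential and a supplementary letter}
\label{sec:derivation}

\subsection{The maps $W$ and $\Omega'$}
\label{ssec:Magnus}

For forms $\omega,f$ vanishing on $\un$, put $L_\omega f:=\omega\rhd f$. The values of $L_\omega f$ in degree $n$ involve only the values of $\omega$ and $f$ in lower degrees. Power series in $L_\omega$ are therefore well defined, and we set
$$
	W(\omega):=\frac{e^{L_\omega}-1}{L_\omega}(\omega)=\sum_{s\geq1}\frac1{s!}L_\omega^{s-1}\omega .
$$
By Lemma \ref{lem:dictionary}(ii), $W$ maps $g(A)$ to itself. The pre-Lie Magnus expansion $\Omega'(\alpha)$ is by definition the solution $\omega$ of
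$$
	\omega=\frac{L_\omega}{e^{L_\omega}-1}(\alpha),
$$
which exists and is unique by induction on the degree. The two power series in $L_\omega$ are reciprocal to each other, so
\begin{equation}
\label{inverse}
	\omega=\Omega'(\alpha)\quad\Longleftrightarrow\quad\alpha=W(\omega).
\end{equation}


\subsection{The derivation}
\label{ssec:letter}

We come to the central step.

\begin{prop}\label{prop:key}
For every $\rho\in g(A)$,
$$
	\exp^*(\rho)=\exp^\succ\big(-W(-\rho)\big)=\exp^\prec\big(W(\rho)\big).
$$
\end{prop}

\begin{proof}
Let $M$, $B$, $K$ be the series of $\exp^*(\rho)$, $-W(-\rho)$, $W(\rho)$. By Lemma \ref{lem:dictionary}, we have to show that $M=1+BM$ and $M=1+K(XM)$.

Take a letter $z\notin X$, and extend $\partial_\rho$ to the derivation $\partial$ of $k\langle\langle X\cup\{z\}\rangle\rangle$ given by
$$
	\partial x=x\wh\rho\quad(x\in X),\qquad \partial z=-\wh\rho\,z .
$$
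As before, $e^\partial$ is an automorphism with inverse $e^{-\partial}$. For $\alpha\in g(A)$, Lemma \ref{lem:dictionary}(ii) gives
$$
	-\partial(\wh\alpha z)=(\wh\alpha\,\wh\rho-\partial\wh\alpha)\,z=\wh{L_\rho\alpha}\,z .
$$
Hence $(-\partial)^sz=\wh{L_\rho^{s-1}\rho}\;z$ for $s\geq1$. Summing over $s$, and recalling Lemma \ref{lem:dictionary}(iii), we obtain
$$
	e^{\partial}z=(1-B)z,\qquad e^{-\partial}z=(1+K)z,\qquad e^\partial x=xM .
$$
Now $\partial(xz)=x\wh\rho z-x\wh\rho z=0$ for any $x\in X$. Therefore
$$
	xz=e^\partial(xz)=xM(1-B)z .
$$
So $1-B=M^{-1}$, that is, $M=1+BM$. Next,
$$
	z=e^\partial\big(e^{-\partial}z\big)=e^\partial\big((1+K)z\big)=\big(1+K(XM)\big)M^{-1}z .
$$
So $M=1+K(XM)$.
\end{proof}

For a single variable $x$ one may take $z=1/x$. Then $e^\partial z=z/M$ is the reciprocal Cauchy transform, and its compositional inverse $e^{-\partial}z$ is $z+R(1/z)$, where $R$ is Voiculescu's $R$-transform. With several variables, the letter $z$ stands in for the inverses of all of them at once.


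\section{Relations between the three families of cumulants}
\label{sec:relations}

\begin{thm}[Ebrahimi-Fard and Patras \cite{EFP18}]\label{thm:main}
Let $\Phi$ be the moment character of $(A,\phi)$, or any character of $H$, and let $\kappa,\beta,\rho\in g(A)$ be its free, boolean and monotone cumulants. The following identities hold on $H$:
\begin{align*}
	\Phi&=\exp^\prec(\kappa)=\exp^*\big(\Omega'(\kappa)\big)=\exp^\succ\big(-W(-\Omega'(\kappa))\big),\\
	\Phi&=\exp^\succ(\beta)=\exp^*\big(-\Omega'(-\beta)\big)=\exp^\prec\big(W(-\Omega'(-\beta))\big),\\
	\Phi&=\exp^*(\rho)=\exp^\prec\big(W(\rho)\big)=\exp^\succ\big(-W(-\rho)\big).
\end{align*}
Moreover,
\begin{gather*}
	\rho=\Omega'(\kappa)=-\Omega'(-\beta),\\
	\kappa=W(\rho)=W\big(-\Omega'(-\beta)\big),\qquad
	\beta=-W(-\rho)=-W\big(-\Omega'(\kappa)\big).
\end{gather*}
\end{thm}

\begin{proof}
Propositions \ref{prop:moments} and \ref{prop:key} give the third line and the first equality of the other two. The uniqueness in Lemma \ref{lem:dictionary}(i) then yields $\kappa=W(\rho)$ and $\beta=-W(-\rho)$. By \eqref{inverse}, $\rho=\Omega'(\kappa)=-\Omega'(-\beta)$. The remaining identities follow by substituting these two expressions for $\rho$.
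\end{proof}

The partition formulas of \cite{Lehner,BN,AHLV}, recovered in \cite{EFP18} as an application, also follow quickly. Let $\mathcal{NC}^{irr}_n$ be the set of irreducible non-crossing partitions, those in which $1$ and $n$ share a block. The tree factorial $\tau(\pi)!$ is the product, over the blocks $V$ of $\pi$, of the number of blocks equal to $V$ or nested inside it. We use the classical fact that a non-crossing partition $\pi$ with $|\pi|$ blocks has $|\pi|!/\tau(\pi)!$ monotone orders \cite[Section 3]{AHLV}.

\begin{cor}
For a word $w$ of length $n\geq1$, with all sums taken over $\pi\in\mathcal{NC}^{irr}_n$,
\begin{align*}
	\beta(w)&=\sum_\pi\frac{1}{\tau(\pi)!}\,\rho_\pi(w)=\sum_\pi\kappa_\pi(w),\\
	\kappa(w)&=\sum_\pi\frac{(-1)^{|\pi|-1}}{\tau(\pi)!}\,\rho_\pi(w)=\sum_\pi(-1)^{|\pi|-1}\beta_\pi(w).
\end{align*}
\end{cor}

\begin{proof}
By Lemma \ref{lem:dictionary}(ii) and \eqref{insert}, $-(L_\rho\alpha)(w)$ is the sum of $\alpha(pq)\rho(u)$ over the factorisations $w=puq$ with $p,q\neq\un$. In an irreducible monotone partition with at least two blocks, the last block is an interval that avoids $1$ and $n$. As in Proposition \ref{prop:moments}, induction shows that $\big((-L_\rho)^{s-1}\rho\big)(w)$ is the sum of $\rho_\pi(w)$ over the irreducible $\pi\in\mathcal M_n^s$. Since $\beta=\sum_{s\geq1}(-L_\rho)^{s-1}\rho/s!$, this gives the first expression for $\beta$.

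Next, $\wh\beta=(\wh\Phi-1)\wh\Phi^{-1}=\wh\kappa(X\wh\Phi)\,\wh\Phi^{-1}$ is obtained by inserting $\wh\Phi$ between any two consecutive letters of $\wh\kappa$. Expanding each copy of $\wh\Phi$ in free cumulants gives the second expression.

Finally, the character $\exp^*(-\rho)$ has monotone cumulants $-\rho$. By Theorem \ref{thm:main}, its free cumulants are $-\beta$ and its boolean cumulants are $-\kappa$. The first line, applied to this character, is the second line.
\end{proof}


\end{document}
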